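\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sV}{\mathcal{V}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title[Surfaces of degree at least $2g-2$]{On surfaces of degree at least $2g-2$ and two theorems of C.~Segre}
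\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the linearly normal surfaces, however singular, whose degree $d$ and sectional genus $g$ satisfy $d\geq 2g-2$, with no hypothesis on their hyperplane sections. We also extend C.~Segre's theorem on cones to surfaces ruled by rational curves of any degree, in the optimal range.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S\subseteq\bP^n$ be an irreducible, non-degenerate, linearly normal complex surface, with any singularities. Denote by $d$ its degree, by $g$ the geometric genus of its general hyperplane section, and by $q$ the irregularity of its minimal desingularization $S'$. Our purpose is to classify these surfaces when $d\geq 2g-2$.

Ciliberto and Dedieu \cite{CD} treated the range $d\geq 4g-4$. Ciliberto, Dedieu and Mendes Lopes \cite{CDM} studied the range $d\geq 2g-1$, and reached a classification for $d>3g-3$. Both lists concern surfaces whose hyperplane sections are linearly normal. This is automatic for rational surfaces, but it is a strong restriction on irregular ones. Indeed, if $d\geq 2g-1$ and $H$ is the hyperplane class on $S'$, then
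\[
n=d-g+1-q+h^1(S',H),\qquad 0\leq h^1(S',H)\leq q,
\]
and the hyperplane sections are linearly normal only for the top value $h^1(S',H)=q$, see \cite[Prop.~3.3]{CDM}. To remove the restriction one has to determine $h^1(S',H)$.

For irrational scrolls there are two classical theorems of C.~Segre on this question \cite{Se}. The first says that a scroll with linearly normal hyperplane sections is a cone. The second says that a special scroll of large enough degree has a unique special directrix, which accounts for all of its speciality. Modern treatments are in \cite[Thm.~2.3]{CD}, \cite[\S6]{FP} and \cite{CCFM}. The first theorem was extended in \cite[Thm.~7.1]{CDM} to surfaces ruled by conics with $d\geq 2g+5$.

We extend both theorems to irregular surfaces ruled by rational curves of any degree $\mu\geq2$. In Section~\ref{S:dir} we prove that, if $d\geq 2g-1$, then
\[
h^1(S',H)=h^1(\theta,H|_\theta),
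\]
where $\theta$ is a section of minimal degree of the ruling; the precise range is larger (see Theorem~\ref{thm:dir}). In Section~\ref{S:segre} we deduce that the hyperplane sections are linearly normal if and only if $S$ is an internal projection of the $\mu$-Veronese image of a cone, provided that
\[
q=1\ \text{ and }\ d\geq 2g-1,\qquad\text{or}\qquad q\geq2\ \text{ and }\ d\geq 2g+3-2\mu
\]
(see Theorem~\ref{thm:segre}). These bounds are optimal for every $q$ and every $\mu$, by the examples of Section~\ref{S:ex}. In degree $2g-2$ there are two further families of irregular ruled surfaces, which we find in Section~\ref{S:boundary}.

The classification itself is Theorem~\ref{thm:main}. For $d\geq2g-1$ the list consists of scrolls, non-special surfaces represented by a linear system in normal form on the plane or on a $\bP^1$-bundle, and irregular surfaces with a special directrix. For $d=2g-2$ one adds the minimal surfaces of Kodaira dimension zero, the ruled surfaces with canonical hyperplane sections, and the two families just mentioned. Scrolls are kept as a single class, as in \cite{CDM}; in all other cases we compute $n$. Conversely, all the numerical data in the normal forms occur if $d\geq 2g+1$, if $q\geq3$ and $d\geq 2g-1$, and if $q\geq4$ (see Theorem~\ref{thm:exist}). For the remaining small values of $d-2g$ and $q$ some data do not occur, and we do not decide which. Section~\ref{S:higher} extends the result on the directrix to varieties of any dimension.

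Our main tools are an intersection identity on ruled surfaces (Lemma~\ref{lem:num}), and the rank two bundle attached to a cohomology class, as in Reider's method \cite{Rd}. We split this bundle on the generic fibre instead of using Bogomolov's theorem. The normal forms of Proposition~\ref{prop:normal} are classical in substance, see \cite{Ha,Re,CC}, and existence in the rational case rests on a theorem of Harbourne \cite{Hb}. Surfaces with canonical and Prym-canonical hyperplane sections have been studied by Epema \cite{Ep} and Anelli \cite{Ane}. For the adjunction-theoretic classification of varieties in our range, see \cite{Io,An,CF}.

\section{Setup and notation}

\subsection{The surfaces}\label{ss:setup}
Throughout, $S\subseteq\bP^n$, with $n\geq 3$, is an irreducible non-degenerate complex surface, $S'$ is its minimal desingularization, $K=K_{S'}$, and $H$ is the pull-back of the hyperplane class. We assume that $S$ is \emph{linearly normal}, i.e., $h^0(S',H)=n+1$. A general curve $C\in|H|$ is smooth of genus $g$, and we set
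\[
k=-K\cdot H=d-2g+2.
\]
No bound on $k$ is assumed unless stated. The \emph{degree} of a curve on $S'$ is its intersection with $H$, and a curve of degree zero is \emph{contracted}. By minimality, no $(-1)$-curve is contracted.

As in \cite{CDM}, the hyperplane sections are \emph{linearly normal} if $|H|$ cuts out a complete series on $C$. Equivalently, multiplication by the equation of $C$,
\begin{equation}\label{eq:ln}
H^1(S',\sO_{S'})\longrightarrow H^1(S',H),
\end{equation}
is injective. If $S'$ is birationally ruled, then $h^2(S',H)=0$, and Riemann--Roch gives
\begin{equation}\label{eq:RR}
n=d-g+1-q+h^1(S',H).
\end{equation}
We write $\equiv$ for numerical equivalence. Projective bundles parametrize quotients.

\subsection{Representations and rulings}
Let $\rho:S'\to Y$ be a composition of $r\geq 0$ blow-ups of a smooth surface, with total exceptional divisors $E_1,\dots,E_r$, and write $H=\rho^*L-\sum m_iE_i$. We say that $S$ is \emph{represented} on $Y$ by $L$, with base points of multiplicities $m_i$. The base points may be infinitely near. Each $E_i$ contains a $(-1)$-curve, so $m_i\geq1$.

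If $Y$ is a $\bP^1$-bundle over a curve $\Gamma$, necessarily of genus $q$, we denote by $f:S'\to\Gamma$ the induced ruling and by $G$ its general fibre. We set
\[
\mu=H\cdot G,\qquad \kappa=2q-2,\qquad w=k+\mu\kappa=-K_{S'/\Gamma}\cdot H.
\]
An irreducible curve is \emph{horizontal} if it dominates $\Gamma$. Sections of $f$ are identified with $\Gamma$. If $\mu=1$ then $S$ is a scroll.

\begin{setup}\label{setup:irr}
The \emph{irrational case} is that in which $S'$ is birationally ruled, $q>0$, and $\mu\geq2$. Here $f$ is the Albanese fibration. We set $\sE=f_*\sO_{S'}(H)$, a vector bundle of rank $\mu+1$ on $\Gamma$.
\end{setup}

\section{Some preliminary results}

\begin{lem}\label{lem:num}
Let $S$ be represented on a $\bP^1$-bundle. Then $m_i\leq\mu-1$ for all $i$, and
\begin{equation}\label{eq:deg}
d=\mu k+2\mu^2(q-1)+\sum m_i(\mu-m_i).
\end{equation}
Let $D$ be any divisor on $S'$, and set $\beta=D\cdot G$ and $n_i=D\cdot E_i$. Then
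\begin{equation}\label{eq:id}
(\beta-1)(2H\cdot D-\beta w)=\mu\bigl((K+D)\cdot D-\beta\kappa\bigr)+R(D),
\end{equation}
where
\[
R(D)=\sum_i\bigl[(\mu-m_i)\,n_i(n_i-1)+m_i(\beta-n_i)(\beta-n_i-1)\bigr]\geq0.
\]
\end{lem}

\begin{proof}
The residual of $E_i$ in its fibre is effective and has intersection $-1$ with $K$. So it contains a $(-1)$-curve, and its degree $\mu-m_i$ is positive. In particular $R(D)\geq0$.

Let $\sigma$ be the pull-back of $-\frac12K_{Y/\Gamma}$. Then $\sigma^2=0$, $\sigma\cdot G=1$, and $K\equiv-2\sigma+\kappa G+\sum E_i$. Write
\[
H\equiv\mu\sigma+tG-\sum m_iE_i,\qquad D\equiv\beta\sigma+uG-\sum n_iE_i.
\]
One has $w=2t-\sum m_i$ and $d=2\mu t-\sum m_i^2$, which gives \eqref{eq:deg}. Moreover
\begin{align*}
2H\cdot D-\beta w&=2\mu u+\sum m_i(\beta-2n_i),\\
(K+D)\cdot D-\beta\kappa&=2(\beta-1)u-\sum n_i(n_i-1).
\end{align*}
To get \eqref{eq:id}, eliminate $u$ and use
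\[
(\beta-1)(\beta-2n_i)=(\beta-n_i)(\beta-n_i-1)-n_i(n_i-1).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:multi}
Let $D$ be a reduced curve whose components are all horizontal, with $\beta=D\cdot G\geq2$. Then $H\cdot D\geq\beta w/2$.
\end{cor}

\begin{proof}
The Hurwitz formula for the normalization of $D$ gives $(K+D)\cdot D\geq\beta\kappa$. So the right-hand side of \eqref{eq:id} is non-negative.
\end{proof}

We shall use two kinds of representations. For the first we follow the approach of Reid \cite{Re}.

\begin{prop}\label{prop:normal}
If $S'$ is birationally ruled, then $S$ can be represented either
\begin{enumerate}[(i)]
\item on $\bP^2$, by curves of degree $a\geq2$, with all $m_i\leq a/3$; or
\item on a $\bP^1$-bundle, with all $m_i\leq\mu/2$, and
\begin{equation}\label{eq:cond}
(\mu-1)\Bigl(k+\sum m_i\Bigr)\ \text{even},\qquad k+\sum m_i\geq4\mu(1-q).
\end{equation}
\end{enumerate}
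\end{prop}

\begin{proof}
Let $\nu$ be the minimum of $(H\cdot Z)/(-K\cdot Z)$ over the extremal rational curves $Z$. It exists because the denominators are $1$, $2$ or $3$. By the cone theorem $H+\nu K$ is nef. If the minimum is attained by a $(-1)$-curve, this curve has degree $\nu$; contract it and replace $H$ with its image. Since $H+\nu K$ descends to a nef divisor, $\nu$ does not decrease.

Repeating this, we reach a pair $(Y,L)$ on which the minimum $\nu$ is attained by a line in $\bP^2$, or by a fibre of a $\bP^1$-bundle. Then $\nu=a/3$ or $\nu=\mu/2$ respectively, all $m_i\leq\nu$, and $L+\nu K_Y$ is nef. In the first case $a\geq 2$ because $n\geq3$. In the second case
\[
2L+\mu K_Y\equiv\Bigl(k+\sum m_i+4\mu(q-1)\Bigr)G,
\]
which gives the inequality. Finally, $-K_Y\cdot L=k+\sum m_i$ has the same parity as $L^2=\mu(k+\mu\kappa+\sum m_i)$.
\end{proof}

\begin{lem}\label{lem:adapted}
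In Setup~\ref{setup:irr}, let $\theta$ be a section of degree $b$, with $\theta^2=-e$. Then $S$ can be represented on a $\bP^1$-bundle with no base point over the image of $\theta$, and one has
\begin{equation}\label{eq:adapted}
k+\sum m_i=2b+\mu(e-\kappa).
\end{equation}
\end{lem}

\begin{proof}
Since $K\cdot G=-2$, the $(-1)$-curves in a reducible fibre have total multiplicity at least two, so one of them misses $\theta$. Contract it and repeat. On the resulting $\bP^1$-bundle one has $-K_Y\equiv2\theta+(e-\kappa)G$. Intersecting with $L$ gives \eqref{eq:adapted}.
\end{proof}

\section{The irrational case: the special directrix}\label{S:dir}

In this section we work in Setup~\ref{setup:irr}. Since $H$ is globally generated and $R^1f_*\sO_{S'}=0$, one has $R^1f_*\sO_{S'}(H)=0$. Serre duality on $\Gamma$ therefore identifies
\[
W:=H^1(S',H)^\vee=\Hom(\sE,\omega_\Gamma).
\]
For every section $\theta$ the restriction $\sE\to H|_\theta$ is surjective, again by global generation. So
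\[
W_\theta:=H^1(\theta,H|_\theta)^\vee=\Hom(H|_\theta,\omega_\Gamma)
\]
is a subspace of $W$. We call $\theta$ a \emph{special directrix} if $W_\theta\neq0$.

\begin{lem}\label{lem:D}
Let $\lambda\in W$ lie in none of the subspaces $W_\theta$. Then there is an effective divisor $D$ such that
\[
2\leq D\cdot G\leq\frac\mu2+1\qquad\text{and}\qquad H\cdot D\leq(K+D)\cdot D.
\]
\end{lem}

\begin{proof}
By Serre duality on $S'$, $\lambda$ is the class of an extension
\[
0\to\sO_{S'}(K)\to\sV\to\sO_{S'}(H)\to0.
\]
On the generic fibre of $f$, which is a projective line over $\mathbf C(\Gamma)$, the bundle $\sV$ splits and has degree $\mu-2$. Extending a summand of maximal degree, we get a saturated invertible subsheaf $N\subseteq\sV$ with $N\cdot G\geq\mu/2-1$. As $K\cdot G=-2$, the map $N\to\sO_{S'}(H)$ is non-zero. Hence $N=\sO_{S'}(H-D)$, with $D\geq0$ and $D\cdot G\leq\mu/2+1$. The quotient $\sV/N$ is torsion free with determinant $K+D$, so
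\[
K\cdot H=c_2(\sV)\geq(H-D)\cdot(K+D).
\]
This is the second inequality of the statement.

The extension splits after pull-back to $\sO_{S'}(H-D)$. Thus $\lambda$ vanishes on the image of $H^1(S',H-D)$, and in particular on that of $H^1(\Gamma,f_*\sO_{S'}(H-D))$. By duality, the homomorphism $\lambda:\sE\to\omega_\Gamma$ vanishes on the subsheaf $f_*\sO_{S'}(H-D)$. If $D\cdot G=0$, this subsheaf has full rank and $\lambda=0$. If $D\cdot G=1$, it agrees generically with the kernel of $\sE\to H|_\theta$, where $\theta$ is the section contained in $D$, and so $\lambda\in W_\theta$. Both cases are excluded.
\end{proof}

\begin{thm}\label{thm:dir}
In Setup~\ref{setup:irr}, let $\theta$ be a section of minimal degree $b$, and set $\varepsilon=\min\{b,2q-2\}$. Assume that
\[
d>2g-2-(\mu-2)\varepsilon,
\]
which is always the case if $d\geq2g-1$. Then every other section has degree greater than $2q-2$, and the restriction map
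\[
H^1(S',H)\longrightarrow H^1(\theta,H|_\theta)
\]
is an isomorphism. In particular $n=d-g+1-q+h^1(\theta,H|_\theta)$.
\end{thm}

\begin{proof}
The assumption reads $-k<(\mu-2)\varepsilon$, and it implies $w>2\kappa\geq2\varepsilon$. If $\theta'\neq\theta$ is a section, Corollary~\ref{cor:multi} applied to $\theta+\theta'$ gives $H\cdot\theta'\geq w/2>\kappa$. Hence $W_{\theta'}=0$. The same corollary shows that
\begin{equation}\label{eq:eps}
H\cdot D\geq\varepsilon\,D\cdot G
\end{equation}
for every irreducible curve with $D\cdot G\geq2$. This is also true for sections and for curves in the fibres, hence for all effective divisors.

Suppose that $W\neq W_\theta$. Take $D$ as in Lemma~\ref{lem:D}, and set $\beta=D\cdot G$ and $h=H\cdot D$. By \eqref{eq:id},
\[
(\beta-1)(2h-\beta w)\geq\mu(h-\beta\kappa).
\]
Dividing by $\beta$ and using $\mu\kappa-w=-k$, we obtain
\[
-k\geq(\mu+2-2\beta)\frac h\beta+(\beta-2)w.
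\]
The coefficients $\mu+2-2\beta$ and $\beta-2$ are non-negative. So \eqref{eq:eps} and $w\geq2\varepsilon$ give $-k\geq(\mu-2)\varepsilon$, a contradiction. Thus $W=W_\theta$, and the value of $n$ follows from \eqref{eq:RR}.
\end{proof}

\section{The sharp form of C.~Segre's theorem on cones}\label{S:segre}

Let $A$ be a line bundle of positive degree on $\Gamma$. The image of $\bP(\sO_\Gamma\oplus A)$ by $|\sO(\mu)|$ is the $\mu$-Veronese image of the cone over $(\Gamma,A)$, as in \cite[Ex.~7.7]{CDM}; we do not require $A$ to be very ample. We say that $S$ is a \emph{projected Veronese cone} if it is represented on such a bundle by $L=\sO(\mu)$, with no base point over the negative section. In other words, $S$ is obtained by internal projection from a possibly empty set of fat points away from the vertex.

\begin{lem}\label{lem:cone}
In Setup~\ref{setup:irr}:
\begin{enumerate}[(i)]
\item if a horizontal curve is contracted, then the hyperplane sections of $S$ are linearly normal;
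\item a section is contracted if and only if $S$ is a projected Veronese cone.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Delta$ be the normalization of a contracted horizontal curve. The equation of $C$ trivializes $H$ on $\Delta$. So \eqref{eq:ln}, followed by pull-back to $\Delta$, is the natural map $H^1(\Gamma,\sO_\Gamma)\to H^1(\Delta,\sO_\Delta)$, which is injective.

(ii) The ``if'' part is clear. Let $\theta$ be a contracted section, and let $\rho:S'\to Y$ be as in Lemma~\ref{lem:adapted}. The curve $\rho(C)$ lies in $Y\setminus\theta$, which is a bundle of affine lines over $\Gamma$. The barycentres of the fibres of $\rho(C)\to\Gamma$ form a section disjoint from $\theta$. Hence $Y=\bP(\sO_\Gamma\oplus A)$, with $\theta$ given by the trivial quotient. As $L$ is trivial on $\theta$, one has $L=\sO(\mu)$. Finally $\mu^2\deg A=L^2>0$.
\end{proof}

\begin{thm}\label{thm:segre}
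In Setup~\ref{setup:irr}, let $\gamma=0$ if $q=1$, and let $\gamma$ be the gonality of $\Gamma$ if $q\geq2$. Assume that
\[
d>2g-2-(\mu-2)\gamma.
\]
This holds if $d\geq2g-1$, and also if $q\geq2$ and $d\geq2g+3-2\mu$. Then the hyperplane sections of $S$ are linearly normal if and only if $S$ is a projected Veronese cone.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cone}, it suffices to show that \eqref{eq:ln} is not injective when no section is contracted. Let $\theta$ be a section of minimal degree $b>0$. The line bundle $B=H|_\theta$ is globally generated, so $b$ is at least the gonality of $\Gamma$. Since also $\gamma\leq2q-2$, one has $\varepsilon\geq\gamma$, and Theorem~\ref{thm:dir} applies. As $B$ is effective of positive degree and $\omega_\Gamma$ is globally generated,
\[
h^1(S',H)=h^0(\Gamma,K_\Gamma-B)<q.\qedhere
\]
\end{proof}

For $\mu=2$ all the base points are simple, by Lemma~\ref{lem:num}, and one gets \cite[Thm.~7.1]{CDM} with $2g-1$ in place of $2g+5$.

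\section{The irrational case: degree $2g-2$}\label{S:boundary}

If $k=0$ and no section is contracted, Theorem~\ref{thm:dir} applies unless $q=1$ or $\mu=2$. We now consider these two cases.

\begin{prop}\label{prop:prym}
In Setup~\ref{setup:irr}, assume that $k=0$, $q=1$, $\mu\geq3$, $h^1(S',H)>0$, and that no section is contracted. Then $S'$ contains a contracted smooth elliptic bisection $\Delta\equiv-K$. Moreover $H|_C=K_C+\eta$ with $\eta$ of order two, and $n=g-1$.
\end{prop}

\begin{proof}
Here $w=\kappa=0$ and all the $W_\theta$ are zero. Take $D$ as in Lemma~\ref{lem:D}, with $\beta=D\cdot G$ and $h=H\cdot D$. By \eqref{eq:id},
\[
(\mu+2-2\beta)h+R(D)\leq0,
\]
so both summands vanish. By \eqref{eq:deg} one has $r\geq1$, and $R(D)=0$ forces $n_i,\beta-n_i\in\{0,1\}$. Hence $\beta=2$, and then $h=0$. As no section is contracted, the horizontal part of $D$ is an irreducible contracted bisection $\Delta$.

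Now \eqref{eq:id} for $\Delta$ gives $(K+\Delta)\cdot\Delta=0$ and $R(\Delta)=0$. So $\Delta$ is smooth elliptic, and $\Delta\cdot E_i=1$ for all $i$. Thus $K+\Delta$ is numerically a multiple of $G$, and this multiple is zero. Write $K+\Delta=f^*\eta_0$, with $\eta_0\in\Pic^0(\Gamma)$. By adjunction $\eta_0$ becomes trivial on $\Delta$, so $2\eta_0=0$.

The map $H^1(\sO_{S'})\to H^1(\sO_\Delta)$ is an isomorphism, hence $h^0(K+\Delta)=h^2(-\Delta)=0$. Since $h^1(f^*\eta_0-H)=0$ by Kawamata--Viehweg vanishing, $\eta=f^*\eta_0|_C$ has no sections, so it has order two. As $C$ misses $\Delta$, one has $H|_C=K_C+\eta$. By Lemma~\ref{lem:cone}, (i), $n=h^0(C,H|_C)=g-1$.
\end{proof}

\begin{prop}\label{prop:conic}
In Setup~\ref{setup:irr}, assume that $k=0$ and $\mu=2$. Let $s$ be the maximum of $h^1(\theta,H|_\theta)$ over all sections $\theta$, and assume that $h^1(S',H)\neq s$. Then $\sE=\omega_\Gamma\oplus\sE'$, and $S$ is the image by $|\sO(1)|$ of a conic bundle
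\[
\{x^2=Q'\}\subseteq\bP(\omega_\Gamma\oplus\sE'),\qquad Q'\in H^0(\Gamma,\Sym^2\sE'\otimes\omega_\Gamma^{-2}),
\]
where $x$ is the coordinate given by the first summand. Moreover, either $n=g-q+s$, or $S$ is the Segre product of a canonical curve and a conic, and $n=3q-1$.
\end{prop}

\begin{proof}
The surface $S'$ maps birationally onto a divisor $\Sigma\subseteq\bP(\sE)$, defined by a map $\sM\to\Sym^2\sE$ with $\sM$ a line bundle on $\Gamma$. Riemann--Roch gives $\deg\sE=d/2+\kappa$. Since $d=2\deg\sE-\deg\sM$, one has $\deg\sM=2\kappa$. So $\Hom(\sM,\omega_\Gamma^2)$ has dimension at most one, and
\[
Q(\lambda)=(\Sym^2\lambda)|_{\sM}
\]
can be regarded as a quadratic form on $W$. Let $c$ be its rank.

Each $W_\theta$ is totally isotropic. Conversely, a non-zero totally isotropic subspace of $W$ spans, over the generic point of $\Gamma$, a linear space contained in a smooth conic. This is a point, so the subspace lies in some $W_\theta$. Thus $s$ is the maximal dimension of a totally isotropic subspace, i.e., $h^1(S',H)=s+\lceil c/2\rceil$.

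By assumption $c>0$, so $\sM\cong\omega_\Gamma^2$. The equation of $\Sigma$ is then an $\sO_\Gamma$-valued quadratic form on $\sE^\vee\otimes\omega_\Gamma$. Any $c$ orthonormal elements of $W$ are orthonormal at every point of $\Gamma$, so they generate a trivial orthogonal summand. This gives $c\leq3$, the splitting of $\sE$, and the equation. If $c\leq2$, then $n=g-q+s$ by \eqref{eq:RR}. If $c=3$, then $\sE=\omega_\Gamma^{\oplus3}$ and the equation has constant coefficients, which is the product case.
\end{proof}

\section{Examples}\label{S:ex}

We give two constructions of pairs $(X,H)$, with $X$ an irrational ruled surface. In both, $H$ is positive on all components of the fibres. So, whenever $|H|$ is base point free and birational, $X$ is the minimal desingularization of the image.

\begin{expl}\label{ex:split}
Let $A$ and $B$ be line bundles of degrees $e$ and $b$ on a curve $\Gamma$ of genus $q\geq1$. On $Y=\bP(\sO_\Gamma\oplus A)$ let $\theta$ and $\theta'$ be the sections given by the quotients $\sO_\Gamma$ and $A$, with equations $x$ and $x'$. Let $X$ be the blow-up of $Y$ at the points of $\theta'$ over distinct points $y_1,\dots,y_r\in\Gamma$. Take $L=\mu\theta'+f^*B$, and multiplicities $1\leq m_i\leq\mu-1$. Then $k$ is given by \eqref{eq:adapted}, and
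\[
\sE=\bigoplus_{j=0}^\mu B_j,\qquad B_j=B+jA-\sum_i\max\{0,m_i+j-\mu\}\,y_i,
\]
where $B_j$ is the sheaf of coefficients of $x^j(x')^{\mu-j}$. One has:
\begin{enumerate}[(1)]
\item $\deg B_j$ is a concave function of $j$, with $\deg B_0=b$ and $\deg B_\mu=w-b$;
\item the map $f^*\sE\to\sO_X(H)$ is surjective, and $|H|$ is base point free if $B_0$ and $B_\mu$ are globally generated and each $B_{\mu-m_i}$ is generated at $y_i$;
\item $|H|$ is birational if some $|B_j|$ is birational and two consecutive summands have non-zero sections.
\end{enumerate}
For (2), local generators of $B_0$ and $B_\mu$ have no common zeros on $X$ other than the nodes of the reducible fibres, and a local generator of $B_{\mu-m_i}$ does not vanish at the node over $y_i$. For (3), the ratios of the given sections generate the function field of $X$.
\end{expl}

\begin{expl}\label{ex:ell}
Let $\tau:\Delta\to\Gamma$ be an \'etale double cover of elliptic curves, $N$ a line bundle on $\Delta$, and $Y=\bP(\tau_*N)$. The bundle $\tau^*\tau_*N$ is the sum of $N$ and its conjugate. The two corresponding sections of $Y\times_\Gamma\Delta$ are disjoint, have self-intersection zero, and descend to a bisection of $Y$, which we identify with $\Delta$. Thus $\Delta\equiv-K_Y$ and $\sO(1)\cdot\Delta=\deg N$.

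Given $\mu$, $k$ and $1\leq m_i\leq\mu-1$ with $(\mu-1)(k+\sum m_i)$ even, we can choose $N$ and $L$ so that $L\cdot G=\mu$ and $L\cdot\Delta=k+\sum m_i$. Let $X$ be the blow-up of $r$ points of $\Delta$ in distinct fibres, and $H=\rho^*L-\sum m_iE_i$. The strict transform of $\Delta$, still denoted by $\Delta$, satisfies $\Delta\equiv-K_X$ and $H\cdot\Delta=k$.

After the base change $\tau$ we get a pair as in Example~\ref{ex:split}, with $\theta+\theta'$ the preimage of $\Delta$: in each reducible fibre, contract the component meeting $\theta'$. Hence $f^*\sE\to\sO_X(H)$ is surjective, and $\tau^*\sE$ is a sum of line bundles of degree at least $k$.
\end{expl}

\begin{prop}\label{prop:sharp}
For all $q\geq1$ and $\mu\geq2$ there is a surface as in Setup~\ref{setup:irr}, with linearly normal hyperplane sections, which is not a projected Veronese cone, and has $d=2g-2$ if $q=1$, and $d=2g+2-2\mu$ if $q\geq2$.
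\end{prop}

\begin{proof}
For $q\geq2$ we use Example~\ref{ex:split}, with the following data.
\begin{enumerate}[(a)]
\item If $(\mu-1)(q-2)\geq2$, take $\Gamma$ hyperelliptic, $B=g^1_2$, $A=K_\Gamma-B$, and $r=0$. Then $B_1=K_\Gamma$ and $\deg B_\mu\geq2q+2$.
\item If $q=2$, take $B=K_\Gamma$, $r=3\mu$, all $m_i=1$, and $A$ such that $\mu A=\sum y_i$. Then $B_0=B_\mu=K_\Gamma$, and the other summands have degree at least $5$.
\item If $q=3$ and $\mu=2$, take $\Gamma$ a plane quartic, $B=K_\Gamma$, $A$ trivial, and $r=0$. Then $B_0=B_1=B_2=K_\Gamma$.
\end{enumerate}
In each case $|H|$ is base point free and birational, and $k=4-2\mu$. All the $B_j$ have positive degree, so $\sE$ has no trivial quotient, and no section is contracted. If $(s_j)\in\bigoplus H^0(B_j)$ is the equation of $C$, the dual of \eqref{eq:ln} is
\[
\bigoplus_jH^0(K_\Gamma-B_j)\longrightarrow H^0(K_\Gamma),\qquad(t_j)\longmapsto\sum s_jt_j.
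\]
It is surjective for general $(s_j)$. Indeed, each summand $B_j=K_\Gamma$ contributes a general canonical form, and in (a) the summand $B_0$ contributes a hyperplane.

For $q=1$ and $\mu\geq3$, use Example~\ref{ex:ell} with $k=0$, all $m_i=1$, and $r$ even and large. Take as base points a general divisor of $L|_\Delta$, so that $H|_\Delta$ is trivial. Then $H-\Delta$ is the pull-back of a very ample divisor on $Y$ with vanishing $H^1$. It follows that $|H|$ is base point free and birational, and that $\Delta$ is the only contracted horizontal curve. We conclude by Lemma~\ref{lem:cone}.

For $q=1$ and $\mu=2$, let $\sE'$ be a very ample bundle of rank two on $\Gamma$, and let $S$ be a general quadric section of the cone over the scroll $\bP(\sE')$. It is a smooth conic bundle with $\sE=\sO_\Gamma\oplus\sE'$, $d=2\deg\sE'$ and $K=f^*\det\sE'-H$, so $k=0$. A general section of $\sE$ has a non-zero component in $\sO_\Gamma$, hence \eqref{eq:ln} is injective.
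\end{proof}

In all these examples $h^1(S',H)\geq q>h^1(\theta,H|_\theta)$ for every section $\theta$, and $k=-(\mu-2)\varepsilon$. So the inequality in Theorem~\ref{thm:dir} must be strict as well. They also show that the surfaces of Proposition~\ref{prop:prym} exist for all $\mu\geq3$, and those of Proposition~\ref{prop:conic} for all $q\geq1$.

\section{The classification}

\begin{thm}\label{thm:main}
Let $S\subseteq\bP^n$ be as in Section~\ref{ss:setup}, and assume that $S$ is not a scroll. If $d\geq2g-1$, then one of the following cases occurs:
\begin{enumerate}[(a)]
\item $S$ is represented on $\bP^2$ by curves of degree $a\geq2$, with $1\leq m_i\leq a/3$ and $k=3a-\sum m_i$. One has $n=d-g+1$.
\item $S$ is represented on a $\bP^1$-bundle over a curve of genus $q\geq0$, with $\mu\geq2$ and $1\leq m_i\leq\mu/2$ satisfying \eqref{eq:cond}. One has $n=d-g+1-q$.
\item $S$ is represented on a $\bP^1$-bundle over a curve $\Gamma$ of genus $q\geq1$, with $\mu\geq2$ and $1\leq m_i\leq\mu-1$. On a section which avoids the base points, $L$ restricts to a special, globally generated line bundle $B$, and $\mu$ divides $k+\sum m_i-2\deg B$. One has $n=d-g+1-q+h^1(\Gamma,B)$.
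\end{enumerate}
In cases (b) and (c) the degree is given by \eqref{eq:deg}. If $d=2g-2$, the only further cases are:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item $S'$ is a minimal K3, Enriques, abelian or bielliptic surface, and $n=g-2+\chi(\sO_{S'})$.
\item $H|_C=K_C$ and $n=g$, and $S$ is represented as in (a), as in (b) with $q=0$, or as in (c) with $B$ trivial.
\item $S$ is an elliptic ruled surface with Prym-canonical hyperplane sections, as in Proposition~\ref{prop:prym}.
\item $S$ is ruled by conics, as in Proposition~\ref{prop:conic}.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $S'$ is not birationally ruled. Then $K$ is the sum of a nef divisor and an effective divisor containing all the $(-1)$-curves. Since $K\cdot H\leq0$ and no $(-1)$-curve is contracted, $S'$ is minimal and $k=0$. The index theorem gives $K\equiv0$. We are in case (d), where $n$ is given by vanishing and Riemann--Roch.

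If $S'$ is rational, then $h^1(S',H)=h^1(C,H|_C)$. As $d\geq2g-2$, this is zero unless $H|_C=K_C$, in which case it is one. Proposition~\ref{prop:normal} and \eqref{eq:RR} lead to (a), (b) or (e).

We may now assume Setup~\ref{setup:irr}. Suppose that
\begin{equation}\label{eq:star}
h^1(S',H)=h^1(\theta,H|_\theta)\quad\text{for some section }\theta.
\end{equation}
If this number is zero, we are in case (b) by Proposition~\ref{prop:normal}. Otherwise we are in case (c), by Lemmas~\ref{lem:num} and \ref{lem:adapted}.

Suppose finally that \eqref{eq:star} fails. Then $h^1(S',H)>0$, and $k=0$ by Theorem~\ref{thm:dir}. If a section $\theta$ is contracted, then \eqref{eq:ln} is injective by Lemma~\ref{lem:cone}, so
\[
h^1(S',H)=q+h^1(C,H|_C)=h^1(\theta,H|_\theta)+h^1(C,H|_C).
\]
Hence $H|_C=K_C$ and $n=g$, which is case (e). If no section is contracted, Theorem~\ref{thm:dir} leaves only the possibilities $\mu=2$, or $q=1$ and $\mu\geq3$. These give (g) and (f), by Propositions~\ref{prop:conic} and \ref{prop:prym}.
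\end{proof}

\begin{thm}\label{thm:exist}
Assume that $k\geq3$, or that $q\geq3$ and $k\geq1$, or that $q\geq4$ and $k\geq0$. Then all the numerical data allowed in cases (a), (b) and (c) of Theorem~\ref{thm:main} are realized by a surface as in Section~\ref{ss:setup}, with the stated value of $n$. The base curve $\Gamma$ can be prescribed, and in case (c) so can $B$.
\end{thm}

\begin{proof}
Recall that a general line bundle of degree $\delta\geq q$ on $\Gamma$ is non-special, and is generated at the points of any given finite set. It is globally generated if $\delta\geq q+1$, and birational if $\delta\geq q+2$.

\smallskip
\emph{Case (c).} Let $b=\deg B\leq\kappa$, and define the integer $e$ by \eqref{eq:adapted}. In Example~\ref{ex:split}, fix the points $y_i$ and take $A$ general of degree $e$. Then each $B_j$ with $j\geq1$ is general. Since $w\geq2b$, concavity gives
\[
\deg B_j\geq b+\frac{w-2b}{\mu}\geq2q-2+\frac k\mu\qquad(j\geq1),
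\]
so $\deg B_j\geq q$. Moreover $\deg B_\mu=w-b\geq k+\kappa\geq q+2$. Hence $|H|$ is base point free and birational, and $h^1(H)=h^1(B)$.

\smallskip
\emph{Case (b) with $q\geq2$.} Here $k+\kappa\geq5$, so the interval $[q+1,w-q-2]$ contains $k+(\mu-1)\kappa-4\geq2\mu-3$ integers. This is at least $\mu$ if $\mu$ is odd, and at least $\mu/2$ if $\mu$ is even. By the parity condition in \eqref{eq:cond}, the interval contains an integer $b$ such that $\mu$ divides $k+\sum m_i-2b$. Define $e$ by \eqref{eq:adapted}, and take $A$ and $B$ general in Example~\ref{ex:split}. All the $B_j$ are general of degree at least $q+1$, and $\deg B_\mu\geq q+2$. So $|H|$ is base point free and birational, and $h^1(H)=0$.

\smallskip
\emph{Case (b) with $q=1$.} We use Example~\ref{ex:ell}. Since $k\geq3$, the pull-backs by $\tau$ of $\sE$ and of $\sE(-y)$, for $y\in\Gamma$, have no $H^1$. So the same holds for these bundles themselves. Hence $|H|$ is base point free, $h^1(H)=0$, and $n=(d+k)/2-1$, with $d\geq2k$ by \eqref{eq:deg}.

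The image has degree at least $n-1$. If $|H|$ is not birational, it follows that the map has degree two, that $k=4$, and that the image is a surface of minimal degree in $\bP^n$ with $n\geq5$. Now $H-\Delta\equiv K+H$ has no $H^1$, so $\Delta$ is mapped to an elliptic normal quartic, spanning a $\bP^3$. The Veronese surface contains no such curve. Nor does a rational normal scroll in $\bP^n$ with $n\geq 5$: an irrational curve meets the general ruling in at least two points, so it spans $\bP^n$. Thus $|H|$ is birational.

\smallskip
\emph{The rational cases.} In case (a) take $Y=\bP^2$ and $\nu=a/3$. In case (b) take $\nu=\mu/2$; by \eqref{eq:cond}, on $Y=\bF_0$ or $\bF_1$ there is a divisor $L$ with $L\cdot G=\mu$ and $-K_Y\cdot L=k+\sum m_i$. In both cases $L+\nu K_Y$ is nef. Blow up $r$ distinct points of a smooth anticanonical curve, and let $\Delta$ be its strict transform. Then
\begin{equation}\label{eq:dec}
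H\equiv\rho^*(L+\nu K_Y)+\nu\Delta+\sum(\nu-m_i)E_i.
\end{equation}
Since $H\cdot\Delta=k>0$ and $H\cdot E_i>0$, this shows that $H$ is nef and big, and positive on all $(-1)$-curves. By \cite[Thm.~III.1]{Hb}, on a smooth rational surface with $-K$ effective, a nef divisor $H$ with $-K\cdot H\geq2$ is base point free and has $h^1(H)=0$. Finally, $|H|$ cuts out on its general member a complete series of degree at least $2g+1$, so it is birational.
\end{proof}

\begin{rem}
Some assumption is needed in Theorem~\ref{thm:exist}. For instance, the data $q=1$, $\mu=k=2$, $r=0$ in case (b) would give $n=2$.
\end{rem}

\begin{rem}
The range $d>3g-3$ of \cite{CDM} is the range $d<3k$. There, \eqref{eq:deg} gives $\mu\leq2$ if $q>0$. If $q=0$, then $H\cdot(H+\nu K)\geq0$, with $\nu$ as in the proof of Proposition~\ref{prop:normal}. Hence $\nu<3$, and one finds the bounds $a\leq8$ and $\mu\leq5$ of \cite{CDM}.

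Theorem~\ref{thm:main} also covers all linearly normal surfaces with $d\leq2n-2$. Indeed, in this case $h^0(C,H|_C)\geq d/2+1$. If $H|_C$ is non-special this gives $d\geq2g$. Otherwise $H|_C=K_C$ by Clifford's theorem, because $H|_C$ is birational.
\end{rem}

\section{Irregular varieties of higher dimension}\label{S:higher}

Let $V\subseteq\bP^n$ be an irreducible non-degenerate variety of dimension $\ell\geq2$, degree $d$ and sectional geometric genus $g$, with $d\geq2g-1$. Let $X$ be a desingularization and $H$ the hyperplane class. Assume that $h^0(X,H)=n+1$ and $q=h^1(\sO_X)>0$.

Let $X=X_\ell\supset\dots\supset X_1=C$ be cut out by general members of $|H|$. The surface $X_2$ is birationally ruled. By Kawamata--Viehweg vanishing, $h^1(\sO_{X_j})=q$ and $h^2(\sO_{X_j})=0$ for $j\geq2$. So the Albanese map of $X$ is a fibration $f:X\to\Gamma$ over a curve of genus $q$. By Bertini's theorem its restriction to $X_j$ has connected fibres for $j\geq2$, and on $X_2$ it is the ruling. Let $\mu$ be the degree of the fibres. Set $\sE=f_*\sO_X(H)$, and let $\sQ$ be the image of the natural map
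\[
\sE\longrightarrow\Hom(\sE,\omega_\Gamma)^\vee\otimes\omega_\Gamma.
\]
The scroll $\bP(\sQ)$, which may be empty, plays the role of the special directrix.

\begin{thm}\label{thm:higher}
Assume that $\mu\geq2$. Then $\sQ$ is globally generated of rank at most $\ell-1$, the scroll $\bP(\sQ)$ is contained in the image of $X\to\bP(\sE)$, and
\[
n=d-g+(\ell-1)(1-q)+h^1(\Gamma,\sQ).
\]
The curve sections of $V$ are linearly normal if and only if $\sQ\cong\sO_\Gamma^{\oplus(\ell-1)}$. In that case the images in $V$ of the fibres of $f$ contain a common $\bP^{\ell-2}$.
\end{thm}

\begin{proof}
For $j\geq2$ the general fibre of $X_j\to\Gamma$ has rational curve sections, so it has irregularity zero. Hence $R^1f_*\sO_{X_j}$ is a torsion sheaf, and it vanishes by the Leray sequence, since $h^1(\sO_{X_j})=q$. Setting $\sE_j=f_*\sO_{X_j}(H)$, we get exact sequences
\[
0\to\sO_\Gamma\to\sE_j\to\sE_{j-1}\to0\qquad(2\leq j\leq\ell).
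\]
Thus $\sE$ has rank $\mu+\ell-1$, and $\chi(\sE)=d-g+1+(\ell-1)(1-q)$. Every map $\sE\to\omega_\Gamma$ factors through $\sQ$, so $h^1(\sE)=h^1(\sQ)$. This gives the value of $n$.

Let $\sI_j$ be the kernel of $\Sym^2\sE_j\to f_*\sO_{X_j}(2H)$. Restriction to $X_{j-1}$ is surjective on the first of these two sheaves, and has kernel $\sE_j$ on both. By the snake lemma $\sI_j\cong\sI_{j-1}$. We claim that $\Hom(\sI_1,\omega_\Gamma^2)=0$.

Let $\tau:\tilde\Gamma\to\Gamma$ be the Galois closure of $C\to\Gamma$, and let $p_1,\dots,p_\mu:\tilde\Gamma\to C$ be the morphisms over $\Gamma$. The line bundles $A_i=p_i^*(H|_C-K_{C/\Gamma})$ have degree
\[
\frac{\deg\tau}{\mu}\bigl(d-2g+2+\mu(2q-2)\bigr)>\deg\tau^*\omega_\Gamma.
\]
By duality $\sE_1^\vee=f_*\sO_C(K_{C/\Gamma}-H)$, so the transposes of the evaluation maps are maps $A_i\to\tau^*\sE_1$. Over a general point, the image of $A_i$ consists of the sections on the fibre of $C$ which vanish at all points but the $i$-th. Hence the products $A_i\otimes A_j$, for $i<j$, map to the saturated subsheaf $\tau^*\sI_1$, and generate it generically. They have no non-zero maps to $\tau^*\omega_\Gamma^2$, and the claim follows.

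For general $y\in\Gamma$, the image of $f^{-1}(y)$ in $\bP(\sE_y)=\bP^{\mu+\ell-2}$ has dimension $\ell-1$ and degree $\mu$. It is a variety of minimal degree, so it is cut out by quadrics \cite{EH}. By the claim, for every $\lambda:\sE\to\omega_\Gamma$ these quadrics vanish at $\lambda_y\in\sE_y^\vee$. The $\lambda_y$ fill up $\sQ_y^\vee$. Therefore $\bP(\sQ)$ lies in the image of $X$. It follows that $\sQ$ is generated by $H^0(X,H)$ and, since $\mu\geq2$, that its rank $c$ is at most $\ell-1$.

The curve sections are linearly normal if and only if $n=d-g+\ell-1$, i.e., $h^1(\sQ)=(\ell-1)q$. If $c>0$, general sections give an exact sequence
\[
0\to\sO_\Gamma^{\oplus(c-1)}\to\sQ\to\det\sQ\to0.
\]
Hence $h^1(\sQ)\leq cq$, and equality forces $\det\sQ$, and then $\sQ$, to be trivial. This proves the equivalence. If $\sQ$ is trivial, the linear spaces $\bP(\sQ_y)\subseteq\bP^n$ all coincide.
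\end{proof}

\end{document}
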